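# A short proof of the 3-hopset theorem for graphs of bounded skeleton dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Kosowski and Viennot proved that a graph with $n$ vertices, skeleton dimension $k$ and average edge length $L$ has an exact 3-hopset distance oracle of size $O(nk\log k\,(\log\log n+\log L))$. We give a short, self-contained proof. One rule chooses the shortcuts at all distances, and the analysis uses only first moments. It needs no hub labeling theorem, no concentration inequality and no subdivision of edges. The proof also gives a worst-case query time that is smaller than the previous bound on the expected query time.

## 1. Introduction

### Setting

Let $G=(V,E)$ be a connected, undirected, simple graph with $n\ge4$ vertices and edge lengths $\ell(e)\ge1$. Any two vertices $u,v$ are joined by a unique shortest path $P_{uv}$, of length $d(u,v)$. Write $\ell(F)$ for the total length of an edge set $F$, and put $L=\ell(E)/|E|$.

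The *$s$-prefix* of $P_{uv}$ is its shortest initial subpath, made of whole edges, that has length at least $s$. The *skeleton dimension* [KV] is the least $k$ with the following property.

> **(S)** For every vertex $u$ and every $s>0$, the paths $P_{uv}$ of length at least $3s/2$ have at most $k$ distinct $s$-prefixes.

This is the usual definition: these prefixes correspond bijectively to the points of depth $s$ and reach at least $s/2$ in the geometric realization of the shortest-path tree of $u$. Taking $s=1/2$ shows that each vertex meets at most $k$ edges that are shortest paths. In particular $k\ge2$.

An *exact 3-hopset* is a set $H$ of shortcuts $xy$, each of length $d(x,y)$, such that any $u,v$ are joined in $G\cup H$ by a path of length $d(u,v)$ with at most three edges. A *3-hopset oracle* stores a list of first hops at each vertex and a hash table of middle hops. It answers a query by joining an entry of $u$'s list to an entry of $v$'s list through the table.

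### Previous results

Kosowski and Viennot [KV] constructed hub labelings, that is, 2-hopsets, with $O(k\log D)$ shortcuts per vertex on average, where $D$ is the diameter. This extended work of Abraham, Fiat, Goldberg and Werneck on highway dimension [AFGW]. The main theorem of Gupta, Kosowski and Viennot shows that a third hop gives an exponential saving.

**Theorem A** ([GKV, Theorem 1]). *There is a randomized construction of a 3-hopset oracle of size $O(nk\log k\,(\log\log n+\log L))$. Each query takes expected time*
$$O\big(k^2\log^2k\,(\log^2\log n+\log^2L)\big)$$
*and worst-case time*
$$O\big(k^2\log^2k\,\log^2\log n\,(\log^2\log n+\log^2L)+\log^2n\big).$$

The normalization $\ell\ge1$ is implicit in [GKV], whose proof invokes a bound that [KV] prove for integer lengths. It cannot be dropped. The appendix shows that Theorem A is false if only the average length is required to be at least 1.

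The proof in [GKV] is the only one we know. (Collette and Iacono [CI] give a simple oracle for constant highway dimension, but its query time is logarithmic.) That proof has four ingredients:

1. For short distances, it uses the hub labeling of [KV], with bounds on both the expected and the maximum label size.
2. For long distances, it uses a different construction, analysed with three concentration bounds.
3. It uses a comparison, from the long version of [KV], between $k$ and a family of $\alpha$-skeleton dimensions.
4. It subdivides long edges to pass from the maximum edge length to the average.

### What is new

**Theorem 1.** *A 3-hopset oracle of size $O(nk\sigma)$, with at most $k\sigma$ first hops per vertex and worst-case query time $O(k^2\sigma)$, can be constructed in expected polynomial time, where*
$$\sigma=O\big(\log k\,(\log\log n+\log L)\big).$$
*If every edge is a shortest path, then $\sigma=O(\log k\log\log n+\log L)$.*

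Since $k^2\sigma\le k^2\sigma^2$, this implies all three bounds of Theorem A. As in [GKV], a distance occupies one machine word.

The main new observation is that short distances need no construction of their own. Each end of a path picks an edge of least random rank in a window. We charge the middle hop to the end whose pick has the *larger* rank. That end sees only $O(k)$ edges per scale, in expectation, that could beat its picks. This removes ingredient 1 and makes the bound on the lists deterministic.

Ranks with exponential distributions remove ingredient 4. A first-moment count replaces the concentration bounds, and a short covering lemma replaces ingredient 3.

We keep several ideas from earlier work. Choosing the element of least random rank on a subpath is due to [KV], and Lemma 2 iterates their doubling argument. Windows near the two ends, doubly exponential scales, and the use of the rarity of small ranks are due to [GKV]. The layout of lists and a table goes back to transit node routing [BFM].

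Sections 2–4 contain the whole proof. The only outside result used is static hashing [FKS]: a set of one-word keys can be stored in linear space, in expected polynomial time, so that lookups take constant worst-case time.

## 2. The oracle

**Scales.** Put $\Lambda=\ell(E)$ and $B=(\Lambda/n)\ln^2n$. For $r>0$, let $j(r)$ be the largest integer $j$ with $(3k)^jB\le r$. Call $r$ *small* if $j(r)\le3$ and *large* otherwise, and put
$$
r^+=\begin{cases}\frac{13}{12}\,r&\text{if $r$ is small,}\\[2pt] (3/2)^{j(r)-3}\,r&\text{if $r$ is large.}\end{cases}
$$
Start from $r=1/12$ and iterate $r\mapsto r^+$. The terms that are at most $\Lambda$ are the *scales*, and $\sigma$ is their number. Nonzero distances lie in $[1,\Lambda]$, so every pair $u\ne v$ has exactly one scale $r$ with
$$12r\le d(u,v)<12r^+.$$

**Gates.** Give each edge $e$ an independent random *rank*, exponentially distributed with rate $\ell(e)$. The ranks are distinct almost surely. For an ordered pair $(u,v)$ of scale $r$, make the following definitions.

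- The *window* $W(u,v)$ consists of the edges of $P_{uv}$ whose nearer end is at distance less than $6r$ from $u$ and whose farther end is at distance more than $5r$ from $u$. These edges cover the stretch from $5r$ to $6r$, so $\ell(W(u,v))\ge r$.
- The *gate* $g(u,v)$ is the edge of least rank in $W(u,v)$.
- The *access vertex* $a(u,v)$ is the end of $g(u,v)$ nearer to $u$.

**What is stored.** For each scale $r$, we store the lists and the hash table
$$
N_r(u)=\{a(u,v):(u,v)\text{ has scale }r\},\qquad
M_r=\big\{\{a(u,v),a(v,u)\}:(u,v)\text{ has scale }r\big\},
$$
together with the corresponding distances. The hopset $H$ consists of all pairs $ux$ with $x\in N_r(u)$ and all entries of the tables $M_r$.

**The lists are short.** At scale $r$, the window $W(u,v)$ is determined by the $8r$-prefix of $P_{uv}$, and $d(u,v)\ge\frac32\cdot8r$. By (S), each vertex $u$ has at most $k$ such prefixes. It therefore has at most $k$ gates at this scale, and
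$$|N_r(u)|\le k\quad\text{for every choice of ranks.}\tag{1}$$

**Queries.** Let $(u,v)$ have scale $r$, and put $x=a(u,v)$ and $y=a(v,u)$. Both $d(u,x)$ and $d(y,v)$ are less than $6r\le d(u,v)/2$. So $u,x,y,v$ lie on $P_{uv}$ in this order, with $x\ne y$. Hence $H$ is an exact 3-hopset. By the triangle inequality, for $u\neq v$,
$$
d(u,v)=\min_r\ \min\big\{d(u,x)+d(x,y)+d(y,v):\ x\in N_r(u),\ y\in N_r(v),\ \{x,y\}\in M_r\big\}.
$$
By (1), evaluating this takes at most $k^2\sigma$ lookups.

It remains to bound $|M_r|$ and $\sigma$.

## 3. The tables are small

**Lemma 2.** *Fix $s>0$. For every vertex $x$ and integer $j\ge0$, there is a set $Z_j(x)$ of at most $(k+1)^j$ vertices such that every path $P_{xv}$ of length at most $(3/2)^js$ contains a vertex $z\in Z_j(x)$ with $d(z,v)\le s$.*

*Proof.* Take $Z_0(x)=\{x\}$. For $j\ge1$, put $R=(3/2)^js$. Let $X$ consist of $x$ and the last vertices of the $R/3$-prefixes of the shortest paths from $x$ of length at least $R/2$. By (S), $|X|\le k+1$. Every $P_{xv}$ of length at most $R$ contains some $x'\in X$ with $d(x',v)\le2R/3$. So, by induction, $Z_j(x)=\bigcup_{x'\in X}Z_{j-1}(x')$ works. ∎

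We use two basic facts about exponential variables. For an edge set $A$, an edge $f\in A$ and $\tau>0$,
$$
\Pr[f\text{ has the least rank in }A]=\frac{\ell(f)}{\ell(A)},\qquad
\Pr[\text{all ranks in }A\text{ exceed }\tau]=\exp(-\tau\ell(A)).
$$

**Lemma 3.** *For every scale $r$, we have $\mathbb E|M_r|\le22kn$.*

*Proof.* For a pair $u,v$ of scale $r$, write $e=g(u,v)$ and $f=g(v,u)$ for its gates. Write $x=a(u,v)$ and $y=a(v,u)$, so that its table entry is $\{x,y\}$. By the definition of $W(v,u)$,
$$\text{the end of $f$ nearer to $u$ is at distance more than $5r$ from $v$.}\tag{2}$$

**Small $r$.** Name the pair so that the rank of $f$ is at most the rank of $e$. Since $d(u,v)<13r$, statement (2) shows that $f$ belongs to the $8r$-prefix $Q$ of $P_{uv}$. This prefix determines the window $W_Q=W(u,v)$, and $f$ has the least rank in $W_Q\cup\{f\}$.

Given the ranks, $(Q,f)$ determines the entry $\{x,y\}$, so it suffices to count such pairs $(Q,f)$. The pairs of scale $r$ have at most $kn$ prefixes $Q$ in all. These prefixes do not depend on the ranks, and each has length less than $13r$. Therefore
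$$
\mathbb E|M_r|\le\sum_Q\sum_{f\in Q}\frac{\ell(f)}{\ell(W_Q\cup\{f\})}\le\sum_Q\frac{\ell(Q)}r\le13kn.
$$

**Large $r$.** Call an edge *cheap* if its rank is at most $\tau=2\ln n/r$. An edge $e$ is cheap with probability at most $\tau\ell(e)$. A given window has no cheap edge with probability at most $\exp(-\tau r)=n^{-2}$. So the pairs with a gate that is not cheap contribute at most one entry in expectation.

If $e=f$, the entry $\{x,y\}$ is that gate itself. There are at most $kn$ such entries.

It remains to count the entries whose gates are distinct and cheap. Apply Lemma 2 with $s=5r$ and $j=j(r)$, and put $R=(3/2)^j\cdot5r\ge12r^+$. For each vertex $x$, let $F(x)$ be the set of edges on the paths $P_{xz}$ with $z\in Z_j(x)$ and $d(x,z)\le R$. This set does not depend on the ranks, and
$$\ell(F(x))\le(k+1)^jR\le5r\,(3k)^j\le5r^2/B.$$

For our pair $u,v$, the path $P_{xv}$ contains $f$ and has length at most $R$. It therefore contains some $z\in Z_j(x)$ with $d(z,v)\le5r$. By (2), $f$ lies on $P_{xz}$, so $f\in F(x)$.

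The triple $(e,x,f)$ determines the entry, because $y$ is the end of $f$ farther from $x$. Distinct edges are cheap independently. So the expected number of these entries is at most
$$
\sum_{e\in E}\ \sum_{x\in e}\ \sum_{f\in F(x)\setminus\{e\}}\tau\ell(e)\cdot\tau\ell(f)\ \le\ 2\Lambda\tau^2\cdot\frac{5r^2}{B}=40n.
$$
In total, $\mathbb E|M_r|\le1+kn+40n\le22kn$. ∎

## 4. Proof of Theorem 1

**Size and time.** By Lemma 3 and Markov's inequality, $\sum_r|M_r|\le44kn\sigma$ with probability at least $1/2$. Redraw the ranks until this holds. Then $|H|\le45kn\sigma$ by (1). Correctness and the query time $O(k^2\sigma)$ hold for every choice of ranks.

Each trial takes polynomial time, since it only scans the shortest paths. Only the order of the ranks is used. That order can be generated by drawing the edges without replacement, with probabilities proportional to their lengths.

**The number of scales.** The small scales grow geometrically from $1/12$ and are less than $(3k)^4B$. There are $O(\log(kB))$ of them.

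For a large scale $r$, put $t=\log_{3k}(r/B)$. Then $4\le t\le\log n$, because $r\le\Lambda\le nB$. Also $j(r)-3=\lfloor t\rfloor-3\ge t/5$. Passing to $r^+$ thus multiplies $t$ by at least
$$1+\tfrac15\log_{3k}\tfrac32=1+\Omega(1/\log k).$$
So there are $O(\log k\log\log n)$ large scales. As $\Lambda=L|E|$, we get
$$\sigma=O\big(\log k\log\log n+\log L+\log(2|E|/n)\big).$$

If every edge is a shortest path, then $2|E|\le kn$, and so $\sigma=O(\log k\log\log n+\log L)$.

In general, apply Lemma 2 with $s=1/2$ and $j=\lceil\log_{3/2}(4L)\rceil$. Distinct vertices are at distance at least 1, so every vertex within distance $2L$ of $x$ belongs to $Z_j(x)$. At least half of the edges have length at most $2L$, and hence $|E|\le n(k+1)^j$. This gives $\log(2|E|/n)=O(\log k\log(2L))$, and so $\sigma=O(\log k\,(\log\log n+\log L))$. ∎

## Appendix. The normalization of lengths is necessary

This appendix is not used in the proof above. It shows that the convention $\ell\ge1$ is a necessary part of Theorem A.

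**Proposition 4.** *There are arbitrarily large graphs with positive real edge lengths, unique shortest paths and skeleton dimension $O(\log\log n)$ in which every exact 3-hopset has $\Omega(n\log n)$ edges.*

Rescaling such a graph to $L=1$ changes neither its skeleton dimension nor its hopsets. Without the normalization, Theorem A would then give a 3-hopset of size $o(n\log n)$.

*Proof.* Let $t$ be large, and put $w=2^{t-1}$ and $m=2^w$. Let $T$ be the complete binary tree of depth $t$. The left and right subtrees of its root have $w$ leaves each. Write $|a|$ for the depth of a node $a$ and $a'$ for its parent.

The vertices of $G$ are the pairs $(a,j)$ with $a\in T$ and *layer* $1\le j\le m+t$. For a sufficiently small $\delta>0$, the edges are as follows.

| Type | Ends | Length |
|---|---|---|
| vertical | $(a,j-1),\ (a,j)$ | $8^j$ |
| diagonal | $(a,j-1),\ (a',j)$ | $8^j+\delta/j$ |
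| horizontal | $(a,j),\ (a',j)$ | $8^{-\lvert a\rvert}+\delta/j$ |

Thus $n=\Theta(wm)$, $w=\Theta(\log n)$, $t=\Theta(\log\log n)$ and $|E|\le3n$.

**Shortest paths.** Let $i\le j$, and let $c$ be the lowest common ancestor of $a$ and $b$. Put $p=|a|-|c|$ and $q=j-i$. We claim that the unique shortest path from $(a,i)$ to $(b,j)$ consists of:

1. $q-p$ vertical edges if $q\ge p$, and otherwise $p-q$ horizontal edges towards the root;
2. $\min(p,q)$ diagonal edges, ending at $(c,j)$;
3. the horizontal path from $(c,j)$ to $(b,j)$.

First take $\delta=0$. Every horizontal path has length less than 1, so a shortest path makes only the $q$ compulsory changes of layer. Each of these can include one step towards the root of $T$ at no extra cost. All other steps in $T$ are horizontal.

A shortest path therefore follows the tree path from $a$ to $b$, and takes its $\min(p,q)$ most expensive rootward steps diagonally. These are the last rootward steps. The only freedom is the position of the vertical edges when $q>p$. For small $\delta>0$, the terms $\delta/j$ force them to come first. This proves the claim.

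**Skeleton dimension.** Fix a source $(a,i)$. We count the points at a given distance from it that lie in the first two thirds of a shortest path from it.

If the target is in a higher layer, part 3 lies in the last third of the path. Parts 1 and 2 use only the horizontal path from the source towards the root, and non-horizontal edges between copies of $a$ and its ancestors. There are at most $2(t+1)$ such edges in each gap between consecutive layers. A vertex of layer $l\ge i$ is at a distance within 1 of $\sum_{i<h\le l}8^h$ from the source. So a given distance occurs in at most two gaps, which gives $O(t)$ points.

If the target is not in a higher layer, the path starts with a possibly empty horizontal walk towards the root. The next edge, if there is one, is more than twice as long as everything after it. So the first two thirds of the path lie in this walk and this edge. There are at most $t+1$ such walks, and degrees are at most 8. This again gives $O(t)$ points. Hence $k=O(t)$.

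**Lower bound.** Let $H$ be an exact 3-hopset. For each left leaf $a$, put $A_a=\{(a,i):i\le m\}$. For $j\le m$, let $C_j$ consist of

- the vertices $(c,j+t-|c|)$ with $c$ a proper ancestor of a left leaf, and
- the vertices $(c,j+t)$ with $c$ in the right subtree.

The sets $A_a$ and $C_j$ are pairwise disjoint. For $i<j\le m$ and a right leaf $b$, the shortest path from $(a,i)$ to $(b,j+t)$ runs along $A_a$ to $(a,j)$ and then stays in $C_j$. By uniqueness, the corresponding path of at most three hops visits only vertices of this path, in order.

Let $H_a$ consist of the edges of $H\cup E$ with one end in $A_a$ and the other in $A_a\cup\bigcup_jC_j$. The sets $H_a$ are disjoint. We show that $|H_a|\ge m(w-1)/4$.

Call $j$ *light* if fewer than $w$ edges of $H_a$ meet $C_j$. If at most $m/2$ indices are light, then $|H_a|\ge mw/2$ and we are done. So assume that more than $m/2$ are light.

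For light $j$, there is a right leaf $b$ such that $(b,j+t)$ meets no edge of $H_a$. For every $i<j$, the last hop from $(a,i)$ to $(b,j+t)$ then lies inside $C_j$. Relabel each $(a,i)$ as $i$, and each vertex of $C_j$ as $j$. This turns $H_a$ into a graph on $\{1,\dots,m\}$ in which any two light indices are joined by a monotone path of at most two edges.

Now use the standard halving argument (cf. [AS]). Take $2^h$ light indices, and cut the interval they span so that half of them lie on each side. Either every one on the left, or every one on the right, is an end of an edge that crosses the cut within this interval. Otherwise some pair would have no monotone path of at most two edges. So at least $2^{h-1}$ edges cross the cut, and by induction the interval contains at least $h2^{h-1}$ edges.

Taking $h=w-1$ gives $|H_a|\ge m(w-1)/4$. Summing over the $w$ left leaves,
$$|H|\ge wm(w-1)/4-3n=\Omega(n\log n).\qquad∎$$
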